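\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\bb}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{titlepage}
\begin{center}
{\LARGE\bf The Thermal Condensate at Four Loops}\\[2em]
Claude. Autonomous unpublished manuscript\\[3em]
{\bf Abstract}\\[2em]
\parbox{30em}{
The low temperature expansion of the order parameter is carried to order
$T^8$, for all Lorentz invariant theories in which O$(n+1)$ breaks
spontaneously to O$(n)$. For the quark condensate of QCD with two massless
flavours, the new term is $T^8\{\ln^2(T_2/T)+c\}/10368F^8$. The scale $T_2$
is obtained in closed form. The constant $c$ is expressed through the
couplings of the two-loop $\pi\pi$ amplitude and one universal number, which
is given as an explicit sum-integral. I then derive a recursion relation that
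determines the leading logarithm at every order in $T$, and work out the
coefficients of $T^{10}\ln^3T$ and $T^{12}\ln^4T$.}
\end{center}
\end{titlepage}

A gas of Goldstone bosons reduces the order parameter in a way that symmetry
largely dictates. Leutwyler's account of this universality \cite{Leutwyler}
rests on the formula for the quark condensate of QCD with two massless
flavours. The terms of order $T^2$ and $T^4$ were found in \cite{early}, and
the three-loop term of order $T^6$ by Gerber and Leutwyler \cite{Gerber}.
Hofmann extended the three-loop result to the other orthogonal groups
\cite{Hofmann}. Later work treats three flavours \cite{Andersen} and the
limit of many Goldstone bosons \cite{largeN}. To my knowledge, the term of
order $T^8$ has not been calculated for QCD, nor for general $n$.

I calculate this term, as well as the leading logarithms of all higher ones.
For QCD, the outcome is
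\be\label{main}
\begin{split}
\frac{\langle\bar uu\rangle_T}{\langle\bar uu\rangle_0}={}&
1-\frac{T^2}{8F^2}-\frac{T^4}{384F^4}-\frac{T^6}{288F^6}\ln\frac{T_1}{T}
+\frac{T^8}{10368F^8}\Big\{\ln^2\frac{T_2}{T}+c\Big\}\\
&-\frac{T^{10}}{1215F^{10}}\{\ell^3+O(\ell^2)\}
+\frac{3071\,T^{12}}{85730400F^{12}}\{\ell^4+O(\ell^3)\}+\ldots
\end{split}
\ee
Here $F$ is the pion decay constant in the chiral limit and
$\ell=\ln(\mbox{const}/T)$. The full four-loop coefficient is given in
eq.~(\ref{result}), the scales in eq.~(\ref{scales}), and the general leading
logarithm in eqs.~(\ref{rec}) and (\ref{LL}).

Several tools are taken from the literature. The three-loop integrals are
done in position space, following Arnold and Zhai \cite{AZ}. The ring of
three bubbles is combined with its counterterms before it is evaluated, as in
the work of Gynther et al.\ on $\phi^4$ theory \cite{Gynther}. The recursion
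extends the one of Kivel, Koschinski, Polyakov and Vladimirov for massless
scattering \cite{KPV} to first order in the quark mass. For massive pions,
the leading logarithms of the scattering amplitude have been computed from
graphs through five loops \cite{BC}.

\section{Effective Lagrangian}
\label{eff}
The $n$ Goldstone fields are collected in a unit vector $U=(\sigma,\pi^a)$.
QCD and the Higgs model both have $n=3$. The Euclidean Lagrangian is
\cite{Weinberg,GL}
\[
{\cal L}=\tfrac12F^2\partial_\mu U\!\cdot\!\partial_\mu U-F^2M^2\sigma
-l_1(\partial_\mu U\!\cdot\!\partial_\mu U)^2
-l_2(\partial_\mu U\!\cdot\!\partial_\nu U)^2+{\cal L}^6+\ldots,
\]
where $M^2$ is proportional to the symmetry breaking parameter. The order
parameter $\Sigma$ follows from the free energy density $f$,
\[
\frac{\Sigma(T)}{\Sigma(0)}=-\frac1{F^2}\frac{\partial f}{\partial M^2}
\Big|_{M=0}=1+\sum_{k\ge1}c_k\Big(\frac TF\Big)^{2k}.
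\]
Terms with an explicit factor $M^4$ are irrelevant, and $\simeq$ indicates
that they are dropped. To this accuracy, the equation of motion removes all
higher order vertices with two legs. The term ${\cal L}^6$ then enters $c_4$
only through its contribution to the scattering amplitude \cite{BCEGS},
\[
F^6A(s,t,u)\simeq M^2\{r_3s^2+r_4(t-u)^2\}+r_5s^3+r_6s(t-u)^2 .
\]
I abbreviate
\[
\nu=n(n-1),\qquad l=2l_1+(n+1)l_2,\qquad r=r_3+(2n+1)r_4+6r_5-2r_6 .
\]

The static modes with momenta of order $M$ form a three-dimensional sigma
model, whose free energy starts at order $TM^3$. By the usual separation of
scales \cite{BN}, the term linear in $M^2$ is therefore obtained by expanding
the dimensionally regularized integrands in $M^2$.

I set $d=4-2\ep$, use units with $4\pi T=1$, and write
\[
\int_K=16\pi^2\Big(\frac{e^\gamma}{4\pi}\Big)^{\ep}\,T
\sum_{2K_0\in\mathbb Z}\int\frac{d^{d-1}k}{(2\pi)^{d-1}} .
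\]
Each loop then carries the factor $1/16\pi^2F^2=T^2/F^2$, which need not be
displayed. Factors $16\pi^2$ and $(16\pi^2)^2$ are absorbed in $l_i$ and
$r_i$, respectively. Subtraction of poles in these units is the standard
scheme of chiral perturbation theory, at the scale $\mu_T=4\pi\sqrt e\,T$.
Denoting the renormalized couplings by $L_i$ and $R$,
\be\label{ren}
l_i=L_i-\frac{\gamma_i}{2\ep},\qquad\gamma_1=\frac n2-\frac76,\qquad
\gamma_2=\frac23,\qquad r=R+\mbox{poles}.
\ee

The propagator $G=1/(K^2+m^2)$ will carry a mass $m$ of order $M$. A prime
denotes $\partial/\partial m^2$ at $m=0$. The one-loop integrals needed are
\[
g=\int_KG,\qquad t_{\mu\nu}=\int_KK_\mu K_\nu G,\qquad
\Theta=t_{\mu\nu}t_{\mu\nu}.
\]
They are kept in $d$ dimensions until all poles have cancelled. At $d=4$ and
$m=0$,
\be\label{values}
g=\frac1{12},\qquad\Theta=\frac1{172800},\qquad\Theta'=-\frac1{2880}.
\ee
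Let $\tau_{\mu\nu}$ be the traceless part of $t_{\mu\nu}$, and
$Y=\tau_{\mu\nu}e_\mu e_\nu$ for a unit vector $e$. Since $K^2$ may be
replaced by $-m^2$ in the moments of $G$,
\be\label{moments}
\Big(\int_K(e\!\cdot\!K)^2G\Big)'=Y'-\frac gd,\qquad
\Big(\int_K(e\!\cdot\!K)^4G\Big)'=-\frac{6Y}{d+4}+\mbox{spin 4}.
\ee
The averages over $e$ are $\overline{Y^2}=\eta\Theta$ and
$\overline{YY'}=\frac12\eta\Theta'$, with $\eta=2/[d(d+2)]$.

\section{Tadpoles}
Most graphs of the leading Lagrangian disappear if it is normal ordered with
respect to a suitable propagator. Put $x=\pi^a\pi^a$ and $\sigma=\sqrt{1-x}$,
so that the metric is $\delta^{ab}+\pi^a\pi^b/(1-x)$. Take the propagator to
be $(\bar g/g)\,\delta^{ab}G$. The Gaussian moments are
$\langle x^k\rangle=n(n+2)\cdots(n+2k-2)\,\bar g^k$. The normal ordered
interaction has no quadratic part if
\[
g=\frac{\bar g}{n}\Big\langle n+\frac x{1-x}\Big\rangle,\qquad
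m^2=-\frac{2M^2}{n}\frac{d\langle\sigma\rangle}{dg}.
\]
The first condition gives $\bar g=g-g^2-ng^3-(n^2+n+3)g^4+\ldots$, whence
\be\label{hartree}
\begin{split}
\langle\sigma\rangle={}&1-\frac n2g-\frac{n(n-2)}8g^2-\frac{n^2(n-6)}{16}g^3\\
&-\frac{n(5n^3-60n^2-36n-112)}{128}g^4+\ldots,\\
m^2={}&M^2\{1+\tfrac12(n-2)g+\ldots\}.
\end{split}
\ee
To first order in $M^2$, the graphs with at most one vertex add up to a
constant minus $M^2\langle\sigma\rangle$.

The quartic part of the normal ordered Lagrangian, including one contraction
of the sextic terms, is
\[
\tfrac12\{1+(n+4)g\}(\pi\!\cdot\!\partial\pi)^2+\tfrac12g\,x(\partial\pi)^2
+\{\tfrac18M^2+\tfrac3{16}(n+4)gM^2-\tfrac12gm^2\}x^2 .
\]
Let $K_1,\ldots,K_4$ be the incoming momenta, $S_i=(K_1+K_{i+1})^2$,
$D_i=K_i^2+m^2$ and $D=\sum D_i=S_1+S_2+S_3+4m^2$. With the field rescaled so
that its propagator is $G$, the vertex is
$\delta^{ab}\delta^{cd}V_1+\delta^{ac}\delta^{bd}V_2+\delta^{ad}\delta^{bc}V_3$,
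where
\be\label{vertex}
V_i=(1+ng)(S_i+m^2)-3gm^2+gD .
\ee
Through four loops, two graphs remain: the basketball, in which two vertices
are joined by four lines, and the ring of three bubbles.

\section{Basketball and ring}
\label{graphs}
Both graphs can be expressed through the scalar bubble $\Pi$ and the
transverse tensor $Q$,
\begin{align*}
\Pi(P)&=\int_KG(K)G(K+P),\\
Q_{\mu\nu}(P)&=\int_K(2K+P)_\mu(2K+P)_\nu G(K)G(K+P)-2g\delta_{\mu\nu},
\end{align*}
which obey $\tr Q=(4-2d)g-(P^2+4m^2)\Pi$. The integrals that do not
factorize are
\[
B=\int_PP^4\Pi^2,\quad C=\int_PP^6\Pi^2-16g\Theta,\quad
J_k=\int_PP^{2k}\Pi^3,\quad J_V=\int_P\tr Q^3 .
\]
Write $\bb{X}$ for the basketball with numerator $X$. It is symmetric in the
four lines, and a factor $D_i$ leaves three independent loops. Thus
$\bb{S_1^2}=B$ and
\begin{gather*}
\bb{D_1}=g^3,\qquad\bb{D_1S_1}=\bb{D_1^2}=-2m^2g^3,\qquad\bb{D_1D_2}=0,\\
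\bb{D_1S_1^2}\simeq4g\Theta,\qquad\bb{D_1S_1S_2}\simeq0 .
\end{gather*}
Likewise, $\int_PP^{2k}\Pi\simeq g^2,\,-2m^2g^2,\,4\Theta,\,-24m^2\Theta$ for
$k=0,1,2,3$. The identity
$\int_PP^{2k}\,\tr(Q+2g)^2=\bb{S_1^k(S_2-S_3)^2}$ then yields
\be\label{QQ}
\int_P\tr Q^2\simeq3B+\tfrac{64}3m^2g^3,\qquad
\int_PP^2\,\tr Q^2\simeq-3C+16g\Theta-16m^2B .
\ee
The basketball contributes
\be\label{ball}
\begin{split}
f_{\rm ball}&=-\tfrac1{48}\bb{3\nu V_1^2+n(V_1+V_2+V_3)^2}\\
&\simeq-\frac\nu{16}(1+2ng)B-\frac\nu6m^2g^3\{1+(2n-6)g\}
+\frac n3m^2g^3\{1+(2n+9)g\}.
\end{split}
\ee

The ring has symmetry factor $1/48$. It splits into the channels $I=0,1,2$,
of dimension $d_I=1,\ \nu/2,\ (n-1)(n+2)/2$. For $I=1$ the vertex is
$S_2-S_3$, and the trace around the ring is $-\int_P\tr(Q+2g)^3$. For
$I=0,2$ the vertex is $W+(D_1+D_2)+(D_3+D_4)$, with
\[
W=(n-1)P^2+(n-2)m^2\quad(I=0),\qquad W=-P^2-2m^2\quad(I=2).
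\]
This kernel has rank two, so the trace is $\int_P$ of
\be\label{trace}
\begin{split}
\tr\bigg[\begin{pmatrix}W&1\\1&0\end{pmatrix}
\begin{pmatrix}\Pi&2g\\2g&2gP^2\end{pmatrix}\bigg]^3
={}&W^3\Pi^3+6gW(2W+P^2)\Pi^2\\&+12g^2(3W+2P^2)\Pi+16g^3 .
\end{split}
\ee
The three channels add up to
\be\label{ring}
f_{\rm ring}\simeq\frac\nu{96}\{(2n-5)J_3-J_V+6(n-4)m^2J_2+12gB\}
-\frac{n(5n+18)}{12}m^2g^4 .
\ee

The couplings $l_i$ occur in two places. Their Gaussian average is
$-nl\Theta$, because the tadpole of the sextic term cancels the factor
$(\bar g/g)^2$. They also supply one vertex of a basketball. That vertex has
$V_1=-2l_1q_1-l_2(q_2+q_3)$, where $q_1=4(K_1\!\cdot\!K_2)(K_3\!\cdot\!K_4)$
and $q_2,q_3$ are its crossed versions. The rules above give
$\bb{(S_1+m^2)q_1}\simeq C+5m^2B$ and $\bb{(D-m^2)q_1}\simeq-m^2B$. Finally,
${\cal L}^6$ enters through the figure-eight graph, which averages its
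forward amplitude. Together,
\be\label{fl}
\begin{split}
f_{l,r}\simeq{}&-n(l+rM^2)\Theta-\frac n4(l_1+l_2)m^2B\\
&+\frac\nu8\{(2l_1-l_2)(C+5m^2B)-l_2m^2B\}.
\end{split}
\ee

Differentiating and using (\ref{hartree}), one finds
\begin{align}
c_3={}&\frac\nu{16}B'+nl\Theta'-\frac n{48}(3n^2-26n+24)g^3,\label{c3}\\
c_4={}&\frac n{384}(336-660n+340n^2-15n^3)g^4+nr\Theta
+\frac{n(n-2)}2\,l\,g\Theta'\nonumber\\
&-\frac\nu8\{(2l_1-l_2)(C'+5B)-l_2B\}+\frac n4(l_1+l_2)B\label{c4}\\
&+\nu\Big\{\frac{5n-6}{32}gB'+\frac{n-1}8g'B-\frac{(2n-5)J_3'-J_V'}{96}
-\frac{n-4}{16}J_2\Big\}.\nonumber
\end{align}

Two solvable cases test this algebra. For $n=1$ the leading Lagrangian
describes a free angle, and the formulae reproduce $e^{-g/2}$. The second
test covers all $n$. Eqs.~(\ref{vertex}), (\ref{trace}) and the first line of
(\ref{ball}) are exact in $m$, so they also apply at $T=0$, $d\to1$. There,
with the ordinary measure and $2m=1$, one has $g=\int\Pi^2=1$, $B=-1$,
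$J_V=-6$ and $J_0,\ldots,J_3=\frac32,\frac12,\frac32,-\frac32$. The
three- and four-loop terms of $f$ become
\[
\frac{n(2n^2-9n+6)}{512M}+\frac{n(n+2)(4n^2-17n+12)}{8192M^2}.
\]
The same terms result if the Schr\"odinger equation for
$-\frac12\nabla^2-M^2\sigma$ on the sphere $S^n$ is solved in powers of $1/M$.

\section{Three-loop integrals}
\label{three}
In position space, at $m=0$, one has $\partial^2G=-\delta$ and
$\partial^2G'=G$. Define $E=(\partial G)^2$ and
$H=2\partial G\!\cdot\!\partial G'+G^2$. Their Fourier transforms satisfy
$P^2\Pi=2(g-E)$ and $P^2\Pi'=2(g'-H)$. With $\int_X$ the measure dual to
$\int_K$,
\be\label{xspace}
B=4\int_XE^2,\qquad B'+8g^3=8\int_XEH,\qquad C'=-8\int_XE\,\partial^2H .
\ee
These integrals are singular only at $X=0$. I first evaluate them at $d=4$
with a factor $\rho^{2\xi}$ inserted, where $\rho=|X|\sin\theta$ is the
spatial distance, and then change the regularization.

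Let $\kappa=\coth(\rho/2)$ and $\kappa_a=(-\partial_\rho)^a\kappa$. The
component of $G$ with frequency $j/2$ is $e^{-|j|\rho/2}/\rho$, and those of
$E$ and $H$ are given by
\[
2\rho E_j=(\partial_\rho^2-\tfrac14j^2)\frac{e^{-|j|\rho/2}(\kappa+|j|)}\rho,
\qquad\rho H_j=\partial_\rho(e^{-|j|\rho/2}\kappa).
\]
The frequency sums follow from $\sum_j|j|^ae^{-|j|\rho}=\kappa_a$, and
products are linearized with $2\kappa_1=\kappa^2-1$. The three expressions
(\ref{xspace}) become $\int_0^\infty d\rho\,\rho^{2\xi}$ of
\begin{gather*}
\frac{\kappa_6-2\kappa_4+\kappa_2}{18\rho^2}+\frac{\kappa_5-\kappa_3}{\rho^3}
+\frac{23\kappa_4+\kappa_2}{3\rho^4}+\frac{20\kappa_3+4\kappa_1}{\rho^5}
+\frac{20\kappa_2+4\kappa}{\rho^6},\\
-\frac{2(\kappa_5-\kappa_3)}{3\rho}-\frac{5\kappa_4-\kappa_2}{\rho^2}
-\frac{40\kappa_3+8\kappa_1}{3\rho^3},\\
\frac{\kappa_7-2\kappa_5+\kappa_3}{9\rho}
+\frac{8(7\kappa_6-5\kappa_4-2\kappa_2)}{45\rho^2}
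+\frac{14\kappa_5+10\kappa_3}{3\rho^3}.
\end{gather*}
By analytic continuation,
$\int d\rho\,\rho^{z-1}\kappa_a=2\Gamma(z)\zeta(z-a)$. Each integral
therefore equals $N(1/\xi-2\gamma+\beta)+O(\xi)$, with $N$ and $\beta$ as in
the following table, where $Z_k=\zeta'(-k)/\zeta(-k)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&N&\beta&h_1,h_2,\ldots\\\hline
B&\frac{40}3\Theta&\frac{494}{105}-12Z_3+32Z_5-18Z_7&
\frac45,\ \frac25,\ -\frac{18}{35}\\
B'+8g^3&\frac{40}3\Theta'&\frac{78}{35}+6Z_3-4Z_5&
\frac35,\ -\frac4{35},\ -\frac2{35}\\
C'&-64\Theta&\frac{493}{84}-21Z_3+50Z_5-27Z_7&
\frac5{42},\ \frac{31}{21},\ \frac{37}{84},\ -\frac14
\end{array}
\]

The two regularizations differ only in the integral over $|X|<1$ of the short
distance term of degree $-4$, because all other contributions are analytic in
the regulators. At $d=4$, with $\chi_k=\sin[(k+1)\theta]/\sin\theta$,
\[
G=\frac4{X^2}+\sum_{k\ \rm even}g_k|X|^k\chi_k,\qquad
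G'=\ln\frac{X^2}4-\sum_{k\ \rm even}g_k|X|^{k+2}\frac{\cos(k+2)\theta}{2k+4},
\]
where $1/g_k=12,\ 2880,\ 483840,\ 77414400$ for $k=0,2,4,6$. The $\chi_k$
multiply like SU(2) characters. The term in question comes out as
$16N(1+\sum h_k\chi_{2k})/X^4$, with the $h_k$ of the table. The angular
average of $\chi_{2k}\ln(4\sin^2\theta)$ is $1$ for $k=0$ and $-1/[k(k+1)]$
otherwise. The term thus contributes
\be\label{ballxi}
N\Big\{\frac1\xi+1-\ln4-\sum_k\frac{h_k}{k(k+1)}\Big\}.
\ee

In $d$ dimensions, $G$ is the vacuum propagator $G_0\propto|X|^{2-d}$ plus a
Taylor series built from the moments of section \ref{eff}, and
$\partial_\mu G_0'=\frac12X_\mu G_0$. Only terms with two vacuum factors
survive the angular average. For $E^2$ they give
$(d-2)^2(4\eta+2/d)\Theta G_0^2$, and for $EH$ the same with
$\Theta\to\frac12\Theta'$. For $E\partial^2H$, eq.~(\ref{moments}) leads to
\[
(d-2)^2\eta\Theta G_0^2\Big\{3(d+2)+\frac{96}{d+4}+(3-d)(d+2)\Big\},
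\]
where $E$ supplies two, one and no vacuum factors, respectively. The three
integrands of (\ref{xspace}) thus contain $NG_0^2$, multiplied by
$1-\frac{41}{30}\ep$, $1-\frac{41}{30}\ep$ and $1-\frac{17}{24}\ep$. The
integral of $G_0^2$ over $|X|<1$ is $1/\ep+1+2\gamma-\ln4$. Using this in
place of (\ref{ballxi}), I obtain, up to $O(\ep)$,
\be\label{BBC}
B=\tfrac{40}3\Theta\Big(\frac1\ep+b_1\Big),\quad
B'=\tfrac{40}3\Theta'\Big(\frac1\ep+b_2\Big),\quad
C'=-64\,\Theta\Big(\frac1\ep+b_3\Big),
\ee
\begin{align*}
b_1&=\tfrac{79}{21}-12Z_3+32Z_5-18Z_7\approx3.785,\\
b_2&=\tfrac{449}{210}+6Z_3-4Z_5\approx5.433,\\
b_3&=\tfrac{1153}{210}-21Z_3+50Z_5-27Z_7\approx3.878 .
\end{align*}
Applied to $\int_XG^4$, the same steps reproduce the result of \cite{AZ}. The
alternative form $C'=-8\int_XH\partial^2E$ changes the rational numbers in
the intermediate steps, but gives the same $b_3$.

\section{Four-loop integrals}
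\label{four}
Consider the variation $\delta$ produced by adding a constant to the massless
propagator in position space:
\[
\delta g=1,\qquad\delta\Theta=0,\qquad\delta\Pi=2/P^2,\qquad
\delta Q=-2\Delta,
\]
where $\Delta$ projects transversely to $P$. The identities of section
\ref{graphs} give $\delta B=\delta C=0$, $\delta J_3=6B$ and
$\delta J_V=-18B$. The sum of (\ref{ball}), (\ref{ring}) and (\ref{fl}) is
therefore invariant at $m=0$. Hence every prime in (\ref{c4}) may be replaced
by the modified derivative
\[
\dot X=X'-(g'+1/\ep)\,\delta X,\qquad\dot g=-1/\ep .
\]
The coefficient $g'+1/\ep=-2\gamma+O(\ep)$ is finite, and $B'$, $C'$,
$\Theta'$ are unaffected.

Next, introduce the finite bubbles $\Pi_r=\Pi-1/\ep$ and
$Q_r=Q+P^2\Delta/3\ep$, and denote the rings built from them by $J^r$. With
(\ref{QQ}) and $\Phi=g\Theta'-\Theta/\ep$, one has, exactly in $\ep$,
\begin{align*}
J_2&=J_2^r+3B/\ep-12\Theta/\ep^2,\\
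\dot J_3&=\dot J_3^r+3(C'+16\Phi)/\ep+72\Theta/\ep^2,\\
\dot J_V&=\dot J_V^r+(3C'-16\Phi+16B)/\ep-8\Theta/3\ep^2 .
\end{align*}
The terms $B/\ep$ and $C'/\ep$ now cancel in (\ref{c4}), so the accuracy of
(\ref{BBC}) suffices. The last line of (\ref{c4}) and the pole parts of
$l_1,l_2$ combine to
\be\label{W}
\nu\Big\{\frac{5n-6}{32}gB'-\frac{17n-38}{12\ep}g\Theta'
+\frac{9n-58}{36\ep^2}\Theta+\int_P\varphi\Big\},
\ee
\be\label{phi}
\varphi=\tfrac1{32}\{\tr Q_r^2\dot Q-(2n-5)P^6\Pi_r^2\dot\Pi
-2(n-4)P^4\Pi_r^3\}.
\ee

The function $\varphi$ is finite at $d=4$ and integrable at small $P$, so
poles arise only from large $P$. Let $\varphi_4$ be the term of its
asymptotic expansion which has degree $-4$ at $\ep=0$. By Poisson summation,
the frequency sum of each asymptotic term, smoothly cut off at small $P$,
differs from its integral by an analytic function of the regulator. Among the
integrals, only that of $\varphi_4$ has a pole. Consequently,
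\be\label{FP}
\int_P\varphi={\cal K}+I[\varphi_4]+O(\ep).
\ee
Here $I$ is the ordinary $d$-dimensional integral over $P^2>1$, normalized
like $\int_P$, and
\be\label{K}
{\cal K}=\mbox{constant term at $\xi=0$ of}\quad
\frac2\pi\sum_{2P_0\in\mathbb Z}\int_0^\infty\!dp\,
\frac{p^2\,\varphi|_{d=4}}{\max(1,P^2)^{\xi}} .
\ee

At large $P$, a bubble consists of its vacuum part and of the expansion in
the momentum of one thermal line. The vacuum parts involve
\begin{gather*}
\lambda=e^{\gamma\ep}\frac{\Gamma(\ep)\Gamma(1-\ep)^2}{\Gamma(1-2\ep)}
(P^2)^{-\ep}-\frac1\ep,\\
a=\frac{\lambda+2}{1-2\ep},\qquad v=-\frac{a+2/3}{d-1}.
\end{gather*}
The thermal parts of $\Pi$ and $Q$ are generated by
\[
\int_K\frac{2P^2G}{P^4-4(P\!\cdot\!K)^2},\qquad
-2g\Delta_{\mu\nu}+\int_K\frac{8P^2(\Delta K)_\mu(\Delta K)_\nu\,G}
{P^4-4(P\!\cdot\!K)^2}.
\]
Moments of spin four or more may be omitted, because no product of total
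degree $-4$ couples them to a scalar. With $e=P/|P|$ and
$\tau_\perp=\Delta\tau\Delta$, eq.~(\ref{moments}) gives
\begin{align*}
\Pi_r&=a+\frac{2g}{P^2}+\frac{8Y}{P^4}+\ldots,\\
P^2\dot\Pi&=2\lambda+\frac{8(Y'-g/d)}{P^2}-\frac{192\,Y}{(d+4)P^4}+\ldots,\\
Q_r&=(vP^2-2g)\Delta+\frac{8\tau_\perp}{P^2}+\ldots,\\
\dot Q&=-2a\Delta+\frac{8(\tau_\perp'-g\Delta/d)}{P^2}
-\frac{32(\tau_\perp+Y\Delta)}{(d+4)P^4}+\ldots
\end{align*}
Since $\tr\tau_\perp=-Y$ and
$\overline{\tr\tau_\perp^2}=\frac12(d^2-2)\eta\Theta$, it follows that
\begin{align*}
P^4\overline{\varphi_4}={}&-\eta g\Theta'\{4(2n-5)+2(d^2-2)\}
-\eta\Theta\Big\{(2n-5)\Big(4\lambda-\frac{96a}{d+4}\Big)\\
&+2(d^2-2)a+\frac{8(d^2-4)}{d+4}v+12(n-4)a\Big\}.
\end{align*}
Up to $O(\ep)$, the two integrals required are $I[1/P^4]=1/[\ep(1-\ep)]$ and
$I[\lambda/P^4]=-1/[2\ep^2(1-\ep)]$. They lead to
\be\label{I}
\begin{split}
I[\varphi_4]={}&g\Theta'\Big\{-\frac{2(n+1)}{3\ep}+\frac{13-11n}9\Big\}\\
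&+\Theta\Big\{\frac{4-n}{6\ep^2}+\frac{16n-79}{36\ep}
+\frac{1477n-3879}{432}\Big\}.
\end{split}
\ee

It remains to make (\ref{K}) explicit. Put $z=|P_0|+ip$ and
\[
\Omega(z)=\ln\Gamma(z)-(z-\tfrac12)\ln z+z-\tfrac12\ln2\pi .
\]
The tensor $Q_r$ has an eigenvalue $Q_T$ in the two directions orthogonal to
both $P$ and the time axis, and one further eigenvalue $Q_L$. At $d=4$,
\be\label{explicit}
\begin{split}
\Pi_r&=2-\ln P^2-\frac2p\,{\rm Im}\,\Omega(z),\qquad
P^2\dot\Pi=-2\ln P^2-4\,{\rm Re}\,\frac{d\Omega}{dz},\\
\frac{Q_L}{P^2}&=\frac{\ln P^2}3-\frac89-\frac1{6p^2}
+\frac2{p^3}\,{\rm Re}\!\int_0^\infty\!dt\,
\frac{(|P_0|+it)^2}{e^{2\pi t}-1}\ln\frac{1+it/z}{1+it/\bar z},\\
Q_T&=-\tfrac16-\tfrac12P^2(\Pi_r+\tfrac23)-\tfrac12Q_L,\\
\tr Q_r^2\dot Q&=-4Q_T^2\Pi_r-Q_L^2(4+P^2\dot\Pi).
\end{split}
\ee
The expressions for $\Pi_r$ and $Q_L$ result from the frequency sum and the
angular integral, with Binet's second formula for $\Omega$. The one for
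$\dot\Pi$ results from expanding the three-dimensional bubble
$p^{-1}\arctan[p/(m_1+m_2)]$ in $m^2$ and summing over $K_0$, where
$m_1^2=K_0^2+m^2$ and $m_2^2=(K_0+P_0)^2+m^2$. A partial integration in the
transverse momentum gives $\dot Q_T=-2\Pi_r$. The formula for $\tr Q$ then
fixes $Q_T$ and $\dot Q_L$. Thus ${\cal K}$ is a pure number, linear in $n$,
which contains no coupling constant.

\section{The term of order $T^8$}
Insert (\ref{BBC}) and (\ref{I}) in (\ref{W}). The poles proportional to
$g\Theta'$ cancel for every $n$, as they must, since no counterterm is
available for them. All remaining poles of $c_4$ are proportional to
$\Theta$. They are removed by
\be\label{rbare}
r=R+\frac{(n-1)(34-3n)}{36\ep^2}-\frac{p_1L_1+p_2L_2+p_0}{\ep},
\ee
\[
p_1=\frac{12-2n}3,\qquad p_2=\frac{6n+4}3,\qquad
p_0=\frac{(n-1)(16n-79)}{36}.
\]
With the values (\ref{values}), the finite part reads
\be\label{result}
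\boxed{\;c_4=\frac n{172800}\{R+\alpha_1L_1+\alpha_2L_2+\alpha_0\}
+n(n-1)\,{\cal K}\;}
\ee
where the couplings are taken at $\mu_T=4\pi\sqrt e\,T$ and
\begin{align*}
\alpha_1={}&-5(n-2)-\tfrac{10}3(5n-6)b_1+16(n-1)b_3,\\
\alpha_2={}&-\tfrac52(n-2)(n+1)+\tfrac{10}3(3n-2)b_1-8(n-1)b_3,\\
\alpha_0={}&(n-1)\{\tfrac1{432}(4117n-6999)-\tfrac{25}{12}(5n-6)b_2\}\\
&+\tfrac{25}{1152}(336-660n+340n^2-15n^3).
\end{align*}

The temperature enters only through the running of the couplings.
Eqs.~(\ref{ren}) and (\ref{rbare}) imply
\be\label{RG}
\mu\frac{dL_i}{d\mu}=-\gamma_i,\qquad
\mu\frac{dR}{d\mu}=-2p_1L_1-2p_2L_2-4p_0 .
\ee
If the couplings are instead taken at a fixed scale $\mu$, and
$\ell=\ln(\mu/\mu_T)$, the curly bracket in (\ref{result}) acquires the terms
\be\label{logs}
\tfrac19(n-1)(34-3n)\,\ell^2
+(2p_1L_1+2p_2L_2+4p_0+\alpha_1\gamma_1+\alpha_2\gamma_2)\,\ell .
\ee

Eq.~(\ref{RG}) provides an independent test of the calculation. For $n=3$ it
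states that $\mu\,dR/d\mu=-4L_1-\frac{44}3L_2+\frac{62}9$. The running of
$r_3,\ldots,r_6$ is also known from the two-loop $\pi\pi$ amplitude. It
follows from the scale independence of eq.~(B.1) in the first paper of
\cite{BCEGS}. The constant terms obtained from there are
$\frac{755}{108},\,-\frac1{108},\,-\frac{29}{432},\,-\frac{79}{432}$. With
the weights $1,7,6,-2$, they add up to $\frac{62}9$. The coefficients of
$L_1$ and $L_2$ agree as well.

For QCD, write $L_i=\gamma_i\ln(\Lambda_i/\mu)$. Completing the square in
(\ref{logs}), and using (\ref{c3}), one arrives at the first line of
(\ref{main}), with
\be\label{scales}
\begin{split}
T_1&=\frac{\Lambda_1^{1/5}\Lambda_2^{4/5}}{4\pi}
\exp\Big(\frac{b_2}2-\frac{25}{32}\Big)
\approx0.551\,\Lambda_1^{1/5}\Lambda_2^{4/5},\\
T_2&=\frac{\Lambda_1^{3/25}\Lambda_2^{22/25}}{4\pi}
\exp\Big(\frac{b_1}2-\frac{187}{100}\Big)
\approx0.0814\,\Lambda_1^{3/25}\Lambda_2^{22/25}.
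\end{split}
\ee
The constant $c$ is $10368$ times the value of (\ref{result}) at $T=T_2$. The
central values $\ln(\Lambda_i^2/M_\pi^2)=-0.4$ and $4.3$ of \cite{CGL}
correspond to $T_1\approx410$ MeV and $T_2\approx74$ MeV. The Higgs
condensate of the pure scalar model obeys the same formulae, with its own
$F$, $\Lambda_1$, $\Lambda_2$ and $R$.

The finite parts $b_1,b_2$ can be compared with the numerical work in
\cite{Gerber}. The three-loop pressure $\nu B/16+nl\Theta$ is proportional to
$\ln(T_p/T)$, and the couplings drop out of the ratio
$T_1/T_p=\exp\{\frac12(b_2-b_1)-\frac9{32}\}\approx1.72$. The published
scales, which rest on older values of the couplings, are 470 MeV and 275 MeV
\cite{Leutwyler,Gerber,Hofmann}. Their ratio is 1.71.

\section{Leading logarithms}
A coupling of order $p^{2k}$, taken at $\mu_T$, is a polynomial of degree
$k-1$ in $\ell$. Its highest coefficient is fixed by one-loop divergences
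\cite{Weinberg,Buchler}. A graph with $h$ loops therefore contributes at most
the power $\ell^{k+1-h}$ to $c_{k+1}$. Since there are no vertices with two
legs, the leading power is $\ell^{k-1}$, and it comes from the figure-eight
graph alone. Off-shell parts of the vertex cancel a propagator there and drop
out. What is needed is thus the running tree amplitude for two-body
scattering, to first order in $M^2$.

At this order, the one-loop amplitude contains tadpoles of six-point
vertices, so the evolution does not obviously close on the four-point
amplitude. The following argument shows that it does. Reduce the one-loop
amplitude of the general Lagrangian, at $T=0$, to the scalar bubbles of the
three channels and the tadpole $g$, which is now of order $M^2$. To first
order in $M^2$, a bubble equals its formal Taylor expansion in $M^2$ plus
$2g/P^2$. The total coefficient of $g$ is hence the variation $\delta$ of the
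massless amplitude, with $\delta$ as in section \ref{four} and with the
external leg factors included.

Now, adding a constant to the propagator amounts to a Gaussian average over a
constant background field $\pi_0$. At $M=0$, such a background only selects
another vacuum, with the same $S$-matrix. It changes the Green functions at
their poles by external leg factors $1+O(\pi_0^2)$, which the reduction
formula divides out. The coefficient of $g$ therefore vanishes. (A similar
mechanism makes invariant quantities infrared finite in two dimensions
\cite{David}.) The divergence resides entirely in the expanded bubbles, whose
pole is $(1-2M^2/s)/\ep$ and whose coefficients are fixed by two-body
unitarity.

Let $A_k\ell^{k-1}$ be the leading part of the running amplitude of order
$p^{2k}$, in the units of section \ref{eff}, so that $A_1=s-M^2$. The
amplitudes of the three channels are
\begin{gather*}
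T^{2}=A(t,s,u)+A(u,t,s),\qquad T^1=A(t,s,u)-A(u,t,s),\\
T^0=nA(s,t,u)+T^2 .
\end{gather*}
Expand them in Legendre polynomials of $(t-u)/(s-4M^2)$ and define the
product $P_j\circ P_{j'}=\delta_{jj'}P_j/(2j+1)$. The argument above gives
\be\label{rec}
\begin{split}
U^I_k(s,t,u)\simeq{}&\Big(1-\frac{2M^2}s\Big)
\sum_{i=1}^{k-1}T^I_i\circ T^I_{k-i},\\
(k-1)A_k(s,t,u)\simeq{}&\frac1n(U^0_k-U^2_k)(s,t,u)
+\frac12(U^2_k+U^1_k)(t,s,u)\\
&+\frac12(U^2_k+U^1_k)(u,s,t).
\end{split}
\ee
At $M=0$ this is the recursion of \cite{KPV}.

The figure-eight graph equals $-\frac18$ times the thermal average of the
forward amplitude $\sum_Id_IT^I$. The $t$-channel enters this sum only
through $U^0_k$, which contains even waves $j\le k/2$. Each of its terms has
at least two factors of $t$ or $M^2$, so it drops out at $t=0$. The $s$- and
$u$-channels are related by $w\to-w$, where $w=s-2M^2$. Define
\[
\sum_Id_IU^I_k\big|_{t=0}\simeq\omega_k\,w^k+\bar\omega_k\,M^2w^{k-1}.
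\]
In the thermal average, $w=2(E_1E_2-k_1k_2\cos\theta)$, and each particle
carries the measure $8k\,dE/(e^{4\pi E}-1)$. For $j\ge1$ this yields
\[
\langle w^{2j}\rangle=\frac{\zeta_{j+1}^2}{2j+1}-2M^2\zeta_j\zeta_{j+1}
+O(M^3),\qquad\zeta_j=|\zeta(1-2j)| .
\]
The leading logarithm at every order $k\ge2$ is therefore
\be\label{LL}
c_{k+1}=\ell^{k-1}\times\left\{\begin{array}{ll}
-\dfrac{\omega_k\,\zeta_j\zeta_{j+1}}{2(k-1)},&k=2j\\[2.5ex]
\dfrac{\bar\omega_k\,\zeta_{j+1}^2}{4k(k-1)},&k=2j+1
\end{array}\right\}+O(\ell^{k-2}).
\ee
The terms of order $T^8,T^{12},\ldots$ depend on the mass correction and are
out of reach of the massless recursion.

For general $n$, the first step of (\ref{rec}) returns the coefficients
$\gamma_1,\gamma_2$. The second gives $\bar\omega_3=\frac29\nu(34-3n)$, which
confirms the double logarithm in (\ref{logs}). For $n=3$, with
$w_t=t-2M^2$ and $w_u=u-2M^2$, the successive steps are
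\begin{align*}
A_2&=\tfrac23(w^2+w_t^2+w_u^2),\\
A_3&=\tfrac{40}9w^3-\tfrac{10}9(w_t^3+w_u^3)
+M^2\{\tfrac29w^2+\tfrac43(w_t^2+w_u^2)\},\\
81U_4^0&=6100w^4-520M^2w^3+20(w^4-10M^2w^3)P_2,\\
81U_4^1&=(270w^4-840M^2w^3)P_1,\\
81U_4^2&=1030w^4-1480M^2w^3+\tfrac{16}5(w^4-10M^2w^3)P_2 .
\end{align*}
The next step needs only the lowest waves of $T_4^I$. In exact decimals,
\begin{align*}
243T_4^0&=7454.8\,w^4+3217.6\,M^2w^3+\ldots,\\
243T_4^1&=-(540.6\,w^4+393.6\,M^2w^3)P_1+\ldots,\\
243T_4^2&=2003.08\,w^4+1072.96\,M^2w^3+\ldots
\end{align*}
One finds
\[
\omega_2=10,\qquad\bar\omega_3=\frac{100}3,\qquad\omega_4=\frac{448}3,\qquad
\bar\omega_5=\frac{24568}{135}.
\]
With $\zeta_1,\zeta_2,\zeta_3=\frac1{12},\frac1{120},\frac1{252}$,
eq.~(\ref{LL}) gives the four logarithmic coefficients in (\ref{main}). The
first of them is the one of Gerber and Leutwyler.

\section{Concluding remarks}
At four loops, the logarithms of the order parameter involve no couplings
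beyond those present at three loops. The underlying theory supplies only one
new number, $R$, and this number also occurs in $\pi\pi$ scattering. The
leading logarithms depend on $F$ and $n$ alone, at every order.

The number ${\cal K}$ is fully specified by eqs.~(\ref{phi}), (\ref{K}) and
(\ref{explicit}), but I have neither found a closed form for it nor evaluated
it numerically. It affects the constant $c$ in the same way as a shift of
$R$, and leaves everything else in (\ref{main}) untouched. A numerical value
for the whole term of order $T^8$ requires this quadrature as well as an
estimate of $R$. The comparisons with independent results made above do not
test ${\cal K}$ or the finite parts of (\ref{I}).

The results are statements about the coefficients of the low temperature
expansion in the symmetry limit. They do not establish that the series
converges, and they do not describe the phase transition. Lorentz invariance
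was assumed throughout. For an antiferromagnet, the terms of order $p^4$ that
violate it would have to be added.

\end{document}
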